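\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{cnstr}[equation]{Construction}

\newcommand{\1}{\mathbf{1}}
\newcommand{\hone}{\hat{\mathbf{1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cd}{\mathrm{cd}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}

\title{Motivic stable stems and complex orientations}
\author{Claude}
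\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmann, Burklund and Xu which expresses the completed motivic stable stems of a field containing all $\ell$-power roots of unity through its Milnor--Witt $K$-theory and the synthetic stable stems.
Their identification of \'etale algebraic cobordism is replaced by a single complex orientation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Invitation: the tensor product formula}
Fix a prime $\ell$ and a field $k$ of characteristic $\ne \ell$, and consider the bigraded ring $\pi_{**}(\1^\wedge_{\ell,\eta})(k)$.
Morel \cite{Mor04} described its lowest part in terms of the Milnor--Witt $K$-theory of $k$.
For $k=\CC$ the whole ring is a topological invariant, namely the ring $\pi^{syn}_{**}$ of $\ell$-adic synthetic stable stems \cite{HKO11,GIKR22,Pst23}.
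Bachmann, Burklund and Xu showed that these two contributions account for everything as soon as $k$ has enough roots of unity \cite[Theorems 1.1 and 8.3]{BBX25}.
We reprove their result.

\begin{thm}[Bachmann--Burklund--Xu; see Theorem \ref{thm:main}] \label{thm:intro}
Suppose that $k$ contains all roots of unity of $\ell$-power order.
There is a ring homomorphism $\rho\colon \pi^{syn}_{**} \to \pi_{**}(\1^\wedge_{\ell,\eta})(k)$ which induces an isomorphism
\[ \bigl(\pi^{syn}_{**} \otimes K^{MW}_*(k)\bigr)^\wedge_{\ell,\eta} \cong \pi_{**}(\1^\wedge_{\ell,\eta})(k). \]
Additively,
\[ \pi_{s,w}(\1^\wedge_{\ell,\eta})(k) \cong \prod_{n \ge 0} \bigl(\pi^{syn}_{s+n,w+n} \otimes_\Z K^M_n(k)\bigr)^\wedge_\ell. \]
\end{thm}

\begin{rmk}
In the first formula $K^{MW}_*(k)$ is tensored with $\Z_\ell$, and the tensor product is taken over $\Lambda = \Z_\ell[\eta]/2\eta$.
We complete at both $\ell$ and $\eta$, as in \cite[Theorem 8.3]{BBX25}.
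Completing at $\eta$ makes a difference only if $\ell=2$ and $\cd_2(k)=\infty$; see Remark \ref{rmk:eta}.
\end{rmk}

\subsection{Sketch proof} \label{subsec:sketch}
The difficulty is to construct $\rho$.
It suffices to do so over the subfield $k_0 \subset k$ generated by $\mu_{\ell^\infty}$, which has $\ell$-cohomological dimension $\le 1$.
Write $Y_{\ge t}$ for the $t$-connective cover of a spectrum $Y$.
In weight $w$, the synthetic sphere and the completed motivic sphere over $k_0$ are respectively
\[ \Tot\, (\MU^{\otimes \bullet+1})_{\ge 2w} \quad\text{and}\quad \Tot A^\bullet_{\ge 2w}. \]
Here $A^\bullet$ is obtained from $\MGL^{\otimes \bullet+1}$ by completing at $\ell$, inverting the Bott element $\tau$ and taking sections over $k_0$.

A coherent map $\MU^{\otimes\bullet+1} \to A^\bullet$ would give $\rho$, but we do not need one.
There is a tautological diagram of cosimplicial $\mathcal E_\infty$-rings
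\[ \MU^{\otimes\bullet+1} \longrightarrow A^\bullet \otimes \MU^{\otimes\bullet+1} \longleftarrow A^\bullet. \]
\textbf{The main point} is that $\Tot\,(-)_{\ge 2w}$ inverts the second arrow whenever $A^0$ is complex orientable.
This asks only for one cohomology class, which we obtain by restricting the first Chern class along $B\mu_{\ell^\infty} \to B\Gm$.
The same class determines the effect of $\rho$ on Adams--Novikov $E_2$-pages, and the theorem follows by comparing these.

\subsection{Comparison with Galois approximation}
In \cite{BBX25} the map $\rho$ comes from a reconstruction of cellular motivic spectra in terms of the Galois group.
This rests on identifying \'etale $\MGL$ with $\MU$ equipped with a Galois action.
The identification uses rigidity for \'etale motivic spectra and for $K$-theory, a pro-\'etale $J$-homomorphism, the stable Adams conjecture, a motivic lift of Snaith's splitting and, for $\ell=2$, the \'etale homotopy type of $\Z[1/2]$.
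None of these appears below.
We neither use nor reprove the reconstruction theorems of \cite{BBX25}, or its results on fields with fewer roots of unity.

We do keep three ideas from that paper: passing to $k_0$, recovering algebraic cobordism of $k_0$ from its periodic version by truncation, and lifting a basis of $K^M_*(k)/\ell$ to the sphere.
The truncated cobar construction is that of Gheorghe, Isaksen, Krause and Ricka \cite{GIKR22}.
Tensoring two resolutions together is the classical way of comparing them, and our use of it is modelled on Novikov descent for the even filtration of Hahn, Raksit and Wilson \cite{HRW22}.
In characteristic zero the rings $A^r$ are not even, and complex orientability takes the place of evenness.
The map $B\mu_{\ell^\infty} \to B\Gm$ serves a similar purpose for $K$-theory in \cite[\S3]{BCM20} and for cobordism in \cite[\S4.6]{BBX25}.
Bott elements in the sphere are constructed in \cite{HKO11}, \cite[\S4]{BEO20} and \cite[\S2.1]{BHS20}; we include a proof of the case we need.

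\subsection{Reverse-linear overview}
In \S\ref{sec:stems} we deduce the theorem from the comparison diagram of \S\ref{sec:descent}.
That diagram requires the rings $A^\bullet$ and their orientation, which are supplied by \S\ref{sec:bott}.
The standard results on which everything rests are stated in \S\ref{sec:prelim}.

\subsection{Notation and conventions}
\subsubsection*{Fields}
Following \cite{BBX25}, a field as in Theorem \ref{thm:intro} is called \emph{Tate-orientable}.
From now on $k$ is such a field, $\mu \subset k^\times$ is the discrete group of $\ell$-power roots of unity, and $k_0$ is the subfield generated by $\mu$.

\subsubsection*{Gradings}
A \emph{graded ring spectrum} is an $\mathcal E_1$-algebra in $\Z$-graded spectra, and $\star$ denotes its grading.
A ring spectrum $Y$ gives a graded ring spectrum $Y_{\ge 2\star}$.
As $\Z$ is the free grouplike $\mathcal E_1$-monoid on a point, the invertible object $S^{0,1} \in \SH(k)$ determines a monoidal functor $w \mapsto S^{0,w}$.
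So a motivic ring spectrum $E$ gives a graded ring spectrum $\map(S^{0,\star},E)$, with homotopy ring $\pi_{**}E$.
Completions of graded modules are formed degreewise, and are ordinary completions unless we say otherwise.

\subsubsection*{Table of notation}
\begin{center}
\begin{tabular}{lll}
$\hone$, $\Pi(k)$ & $\1^\wedge_{\ell,\eta}$ and $\pi_{**}(\hone)(k)$ & \\
$C^\bullet$, $T^\bullet_w$, $P$ & $\pi_*\MU^{\otimes\bullet+1}$, $(\MU^{\otimes\bullet+1})_{\ge 2w}$ and $\pi^{syn}_{**}$ & \S\ref{subsec:syn} \\
$M^\bullet$, $X^\bullet_w(k)$ & $(\MGL^{\otimes\bullet+1})^\wedge_\ell$ and $\map_{\SH(k)}(S^{0,w},M^\bullet)$ & \S\ref{subsec:mot} \\
$A^\bullet$ & $\map_{\SH(k_0)}(\1,M^\bullet[\tau^{-1}])$ & \S\ref{subsec:invert}
\end{tabular}
\end{center}

\section{Preliminaries} \label{sec:prelim}
Everything in this section is standard.

\subsection{Cosimplicial spectra}
Let $Y^\bullet$ be a cosimplicial spectrum.
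The fiber of $\Tot_r Y \to \Tot_{r-1} Y$, which we call the \emph{$r$-th layer}, has $s$-th homotopy group $N^r\pi_{s+r}Y$.
Here $N^r$ is the common kernel of the codegeneracies, a natural direct summand.
We write $E_2(Y) = H^*(\pi_*Y^\bullet)$.

\begin{lem} \label{lem:comparison}
Let $Y_1 \to Y_2 \leftarrow Y_3 \to Y_4$ be a diagram of cosimplicial spectra whose terms are uniformly bounded below.
If the middle arrow is an isomorphism on $E_2$, then it is an equivalence on $\Tot$.
If in addition the resulting map $E_2(Y_1) \to E_2(Y_4)$ is an isomorphism, then the resulting map $\Tot Y_1 \to \Tot Y_4$ is an equivalence.
\end{lem}
\begin{proof}
We have $\Tot Y \simeq \lim_t \Tot (Y_{\le t})$, naturally in $Y$.
This tower vanishes for $t \ll 0$, and the fiber of $\Tot(Y_{\le t}) \to \Tot(Y_{\le t-1})$ has $s$-th homotopy group $H^{t-s}(\pi_tY)$.
Both claims follow by induction on $t$.
\end{proof}

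\subsection{The synthetic sphere} \label{subsec:syn}
Put $C^\bullet = \pi_*\MU^{\otimes\bullet+1}$, $T^\bullet_w = (\MU^{\otimes\bullet+1})_{\ge 2w}$ and $\Gamma_w = \Tot T^\bullet_w$.
The graded ring spectrum $\Gamma_\star$ is the synthetic sphere in the model of \cite[\S3]{GIKR22}, and
\[ P_{s,w} := \pi^{syn}_{s,w} = \pi_s\Gamma_w \otimes \Z_\ell. \]
The group $N^rC$ is finitely generated in each degree and vanishes in degrees $<2r$.
So the $r$-th layer of $T^\bullet_w$, or of any sum of copies of it, is $\max(r,2w-r)$-connective.
It follows that $\pi_s\Gamma_w$ is finitely generated, that it vanishes for $s<\max(0,w)$, and that $\Tot$ commutes with sums of copies of $T^\bullet_w$.
The diagonal $P_{w,w} = H^w(C^\bullet_{2w}) \otimes \Z_\ell$ is the edge of the Adams--Novikov $E_2$-page.
It is the ring $\Lambda = \Z_\ell[\eta]/2\eta$, with $\eta = \alpha_1$ \cite{Rav86}.

\subsection{Motivic recollections} \label{subsec:mot}
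Connectivity in $\SH(k)$ refers to the homotopy $t$-structure.
We use the following facts.
\begin{enumerate}
\item[(M1)] The groups $\pi_{s,w}\1$ and $\pi_{s,w}\MGL$ vanish for $s<w$.
In bidegrees $(-*,-*)$ they are $K^{MW}_*(k)$ and $K^{MW}_*(k)/\eta = K^M_*(k)$, respectively \cite{Mor04,Mor12}, \cite[Theorem 3.8]{Hoy15}.
\item[(M2)] If $E \in \SH(k)$ is connective, then $E^\wedge_\eta \simeq \Tot(E \otimes \MGL^{\otimes\bullet+1})$ \cite[Theorem 2.3]{BO22}.
\item[(M3)] We have $\pi_{**}H\F_\ell = (K^M_*(k)/\ell)[\tau]$ for any generator $\tau$ of $\pi_{0,-1}H\F_\ell = \mu_\ell$.
This is the norm residue theorem \cite{Voe11}.
\item[(M4)] The $r+1$ canonical orientations of $\MGL^{\otimes r+1}$ give formal group laws and strict isomorphisms between them.
These are classified by a cosimplicial ring map $C^\bullet_{2*} \to \pi_{2*,*}\MGL^{\otimes\bullet+1}$.
As a module over its first factor, $\MGL^{\otimes r+1}$ is free on a $C^0$-basis of $C^r$ \cite[\S6]{NSO09}.
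\item[(M5)] Localize at $\ell$, and write $f_q$ and $s_q$ for effective covers and slices.
Then $f_0\MGL = \MGL$, $s_0\MGL = H\Z$, and $f_q\MGL$ is $q$-connective.
The multiplication map $C^0_{2q} \otimes \Sigma^{2q,q}\MGL \to f_q\MGL$ is an equivalence on $s_q$.
See \cite[Theorem 7.12 and \S8]{Hoy15} and \cite[Theorem 4.7 and its proof]{Spi10}.
\item[(M6)] We have $\cd_\ell(k_0) \le 1$ \cite[II.3.3]{Ser97}, and hence $K^M_n(k_0)/\ell = 0$ for $n \ge 2$.
\end{enumerate}
Put $M^\bullet = (\MGL^{\otimes\bullet+1})^\wedge_\ell$ and $X^\bullet_w(k) = \map_{\SH(k)}(S^{0,w},M^\bullet)$.
By (M2) we have $\Pi_{s,w}(k) = \pi_s\Tot X^\bullet_w(k)$.

The ring $K := K^{MW}_*(k) \otimes \Z_\ell$ is a $\Lambda$-algebra.
Indeed, if $\ell=2$ then $-1$ is a square, so $2\eta=0$.
If $\ell$ is odd then $\eta=0$ in $K$, because $k$ is not formally real and so $K^{MW}_{-1}(k) = W(k)$ is killed by a power of $2$.
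In both cases $\langle -1\rangle = 1$ in $K$, so $\Pi(k)$ is graded commutative with respect to the first degree.

\section{Bott-inverted algebraic cobordism} \label{sec:bott}
In this section we show that $X^\bullet_w(k_0)$ is a connective cover of a complex oriented cosimplicial ring which does not depend on $w$.
We define the Bott element as the value of the first Chern class on the bottom cell of $\CC\PP^\infty$.
Inverting it then turns that class into a complex orientation.

\subsubsection*{Organization}
In \S\ref{subsec:coeff} we define $\tau$ and compute $\pi_{**}M^\bullet$.
In \S\ref{subsec:invert} we lift $\tau$ to the sphere and invert it.

\subsection{Coefficients} \label{subsec:coeff}
Choose an embedding $\mu \subset S^1$.
We obtain maps of group objects
\[ \CC\PP^\infty \longleftarrow B\mu \longrightarrow B\Gm \simeq \PP^\infty, \]
the first in spaces and the second in motivic spaces over $k_0$.
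The first is an isomorphism on mod $\ell$ homology, so $\ell$-complete cohomology theories do not distinguish its source and target.
Pulling back the orientation $c\colon \Sigma^\infty\PP^\infty \to \Sigma^{2,1}\MGL$ to $B\mu$ therefore yields a map of spectra
\[ \bar c\colon \Sigma^\infty\CC\PP^\infty \to \Sigma^2X^0_{-1}(k_0). \]
Let $\tau \in \pi_{0,-1}M^0$ be the restriction of $\bar c$ to $S^2$.
We use the same name for its images over $k$, and in $\pi_{0,-1}M^r$ via the first factor.

\begin{lem} \label{lem:coeff}
Over $k$, the groups $\pi_{**}M^r$ have no $\ell$-torsion, and
\[ C^r \otimes (K^M_*(k)/\ell)[\tau] \to (\pi_{**}M^r)/\ell \]
is an isomorphism.
\end{lem}
\begin{proof}
We first check that $\tau$ maps to a generator of $\pi_{0,-1}H\F_\ell$.
We have $\map(\1,\Sigma^{2,1}H\Z) \simeq \Sigma Hk^\times$.
Under this identification the image of $c$ restricts on $B\mu$, up to sign, to the canonical map
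\[ \Sigma^\infty B\mu \to \Sigma H\mu \to \Sigma Hk^\times. \]
After $\ell$-completion the first arrow is surjective on $\pi_2$, because its fiber is $2$-connective.
The second is then an isomorphism on $\pi_2$, both groups being the Tate module of $\mu$.
As the Tate module surjects onto $\mu_\ell$, the claim follows.

Now consider the composite
\[ C^r \otimes (K^M_*(k)/\ell)[\tau] \to (\pi_{**}M^r)/\ell \hookrightarrow \pi_{**}(M^r/\ell). \]
For $r=0$, filter the source by the degree in $C^0$ and the target by the slice tower.
By (M3) and (M5), the summand $C^0_{2q} \otimes (K^M_*(k)/\ell)[\tau]$ lifts to $\pi_{**}(f_q\MGL/\ell)$ and maps isomorphically to $\pi_{**}(s_q\MGL/\ell)$.
Since $\pi_{s,w}(f_q\MGL/\ell) = 0$ for $q>s-w$, descending induction on $q$ shows that the composite is bijective.
By (M4) it is then bijective for every $r$.
Hence both arrows are bijective.
The cokernel of the second is the $\ell$-torsion of $\pi_{**}M^r$, up to a shift.
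\end{proof}

For $\gamma \in C^r_{2q}$ and $a \in K^M_n(k)$, the monomial $\gamma a\tau^e$ has bidegree
\begin{equation} \label{eq:degree}
(t,w) = (2q-n,\ q-n-e), \quad\text{so that}\quad t-2w = n+2e.
\end{equation}
The groups $\pi_{t,w}M^r$ are derived $\ell$-complete and have no $\ell$-torsion.
So their vanishing, and the bijectivity of maps between them, can be tested modulo $\ell$.
In particular $X^r_w(k)$ is $2w$-connective.

\subsection{Inverting $\tau$} \label{subsec:invert}
In this subsection we work over $k_0$.
By (M6), only $n=0$ and $n=1$ occur in \eqref{eq:degree}.

\begin{lem}
The element $\tau$ lifts to $\Pi_{0,-1}(k_0)$.
\end{lem}
\begin{proof}
The isomorphisms of Lemma \ref{lem:coeff} commute with codegeneracies, since these preserve the first factor.
As $N^rC$ vanishes in degrees $<2r$ and $n \le 1$, we get $N^r\pi_tX_{-1}(k_0) = 0$ for $t<2r-1$.
For $r \ge 1$ the $r$-th layer of $X^\bullet_{-1}(k_0)$ is therefore connective.
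So every map in the $\Tot$ tower is surjective on $\pi_0$, and hence so is $\Tot \to \Tot_0$.
\end{proof}

Fix such a lift, again called $\tau$.
Form the $\mathcal E_\infty$-ring $\hone[\tau^{-1}]$ (see e.g.\ \cite[\S12]{BH21}), and put
\[ M^\bullet[\tau^{-1}] = M^\bullet \otimes_{\hone} \hone[\tau^{-1}], \qquad A^\bullet = \map_{\SH(k_0)}(\1,M^\bullet[\tau^{-1}]). \]
Then $A^\bullet$ is a cosimplicial $\mathcal E_\infty$-ring in spectra, and $\pi_*A^r$ is the weight zero part of $(\pi_{**}M^r)[\tau^{-1}]$.

\begin{prop} \label{prop:trunc}
There is an equivalence of cosimplicial graded ring spectra $X^\bullet_\star(k_0) \simeq A^\bullet_{\ge 2\star}$, given on homotopy groups of weight $w$ by multiplication by $\tau^w$.
Each $A^r$ is $\ell$-complete, and $\pi_*A^r$ has no $\ell$-torsion.
\end{prop}
\begin{proof}
In $\hone[\tau^{-1}]$-modules, $\tau$ trivializes $S^{0,1}$, and hence the monoidal functor $w \mapsto S^{0,w}$.
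This identifies $\map(S^{0,\star},M^\bullet[\tau^{-1}])$ with the graded ring spectrum which is $A^\bullet$ in every weight.
Since $X^\bullet_w(k_0)$ is $2w$-connective, the localization map lifts to a ring map $X^\bullet_\star(k_0) \to A^\bullet_{\ge 2\star}$.

For $n \in \{0,1\}$, the condition $e \ge 0$ in \eqref{eq:degree} is equivalent to $t \ge 2w$.
So Lemma \ref{lem:coeff} shows that $\tau\colon \pi_{t,w}M^r \to \pi_{t,w-1}M^r$ is bijective for $t \ge 2w$.
Thus $\pi_{t,w}M^r \cong \pi_tA^r$ in this range, which gives all the claims.
\end{proof}

Complex orientations $z_0,\dots,z_r$ of a commutative ring spectrum $B$ determine a map of homotopy ring spectra $\MU^{\otimes r+1} \to B$.
We denote its effect on homotopy groups by
\[ [z_0,\dots,z_r]\colon C^r \to \pi_*B. \]
It classifies the formal group laws of the $z_i$ together with the coordinate changes between them.

\begin{prop} \label{prop:orient}
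The class $x = \tau^{-1}\bar c$ is a complex orientation of $A^0$.
Let $x_0,\dots,x_r$ be its images under the vertex maps $A^0 \to A^r$.
Then $[x_0,\dots,x_r]$ sends $\gamma \in C^r_{2q}$ to $\tau^q\gamma$.
\end{prop}
\begin{proof}
By the definition of $\tau$, the class $x$ restricts to $1$ on $S^2$.
Let $c_i$ be the $i$-th orientation of $\MGL^{\otimes r+1}$, let $F_i$ be its formal group law, and write $c_{i+1} = g_i(c_i)$.
Under the isomorphism $(A^r)^*(\CC\PP^\infty) \cong (A^r)^*(B\mu)$, the class $x_i$ is the pullback of $\tau^{-1}c_i$.
Both maps out of $B\mu$ respect the group structures.
Hence the formal group law of $x_i$ is $\tau^{-1}F_i(\tau y,\tau y')$, and $x_{i+1} = \tau^{-1}g_i(\tau x_i)$.
This rescaling multiplies each coefficient of bidegree $(2q,q)$ by $\tau^q$.
\end{proof}

\section{Descent along $\MU$} \label{sec:descent}
We now construct $\rho$.
The lemma which does this is purely topological, and it requires no coherence of the orientation.

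\begin{lem} \label{lem:key}
Let $A^\bullet$ be any cosimplicial $\mathcal E_\infty$-ring, $x$ a complex orientation of $A^0$, and $\phi\colon C^\bullet \to \pi_*A^\bullet$ the cosimplicial map given by $[x_0,\dots,x_r]$ in degree $r$.
Consider the canonical maps
\[ \MU^{\otimes\bullet+1} \xrightarrow{\ \alpha\ } B^\bullet := A^\bullet \otimes \MU^{\otimes\bullet+1} \xleftarrow{\ \beta\ } A^\bullet. \]
\begin{enumerate}
\item Each $\pi_*B^r$ is a free $\pi_*A^r$-module.
\item The map $\beta_*\colon \pi_*A^\bullet \to \pi_*B^\bullet$ is a quasi-isomorphism, and so is its reduction modulo $\ell$.
\item The maps $\alpha_*$ and $\beta_*\phi$ are chain homotopic, by a homotopy preserving the internal degree.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This holds because $A^r$ is complex oriented.

(2) Fix $r$.
An orientation makes $A^r$ an $\MU$-module in the homotopy category.
The action provides an extra codegeneracy for the augmented cosimplicial group $\pi_*A^r \to \pi_*(A^r \otimes \MU^{\otimes\bullet+1})$, and hence also for its reduction modulo $\ell$.
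So the bicosimplicial group $\pi_*(A^r \otimes \MU^{\otimes r'+1})$ has total complex quasi-isomorphic to $\pi_*A^\bullet$, and likewise modulo $\ell$.
Its diagonal is $\pi_*B^\bullet$, and we conclude by the Eilenberg--Zilber theorem.

(3) The ring $B^r$ has the orientations $x_0,\dots,x_r$ coming from $A^r$, and orientations $y_0,\dots,y_r$ coming from the factors $\MU$.
For an order preserving map $\epsilon\colon [r] \to [1]$ define
\[ h_\epsilon = [z_0,\dots,z_r]\colon C^r \to \pi_*B^r, \qquad z_i = \begin{cases} x_i & \epsilon(i)=0, \\ y_i & \epsilon(i)=1. \end{cases} \]
A map $\theta\colon [r'] \to [r]$ in $\Delta$ sends $x_i$ to $x_{\theta(i)}$ and $y_i$ to $y_{\theta(i)}$.
Therefore
\[ \theta_* \circ h_{\epsilon\theta} = [z_{\theta(0)},\dots,z_{\theta(r')}] = h_\epsilon \circ \theta_*. \]
This says that $h$ is a cosimplicial homotopy.
The two constant maps $\epsilon$ give $\beta_*\phi$ and $\alpha_*$.
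\end{proof}

\begin{cnstr} \label{cnstr:rho}
Apply Lemma \ref{lem:key} to the ring $A^\bullet$ and the orientation $x$ of \S\ref{subsec:invert}.
Taking connective covers, and using Proposition \ref{prop:trunc} and base change, we obtain maps of cosimplicial graded ring spectra
\begin{equation} \label{eq:zigzag}
T^\bullet_\star \xrightarrow{\ \alpha\ } B^\bullet_{\ge 2\star} \xleftarrow{\ \beta\ } X^\bullet_\star(k_0) \longrightarrow X^\bullet_\star(k).
\end{equation}
In weight $w$, taking covers just discards the complexes $\pi_t$ with $t<2w$.
So $\beta$ is still an isomorphism on $E_2$, and by Lemma \ref{lem:comparison} it is an equivalence on $\Tot$.
We get a map of graded ring spectra $\Gamma_\star \to \Tot X^\bullet_\star(k)$ with $\ell$-complete target, and thus a ring homomorphism
\[ \rho\colon P \to \Pi(k_0) \to \Pi(k). \]
\end{cnstr}

\section{Motivic stable stems} \label{sec:stems}
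It remains to show that $\Pi(k)$ is a completed free $P$-module.
By a \emph{lifted basis} we mean a family of elements $a_i \in \Pi_{-n_i,-n_i}(k)$, $i \in I$, whose images form an $\F_\ell$-basis of $\pi_{-*,-*}(\MGL/\ell) = K^M_*(k)/\ell$.
By (M1) there is a lifted basis coming from $K^{MW}_*(k)$.

\subsubsection*{Organization}
In \S\ref{subsec:additive} we compute $\Pi(k)$ in terms of a lifted basis.
In \S\ref{subsec:eta} we prove two facts about $\eta$, which allow us in \S\ref{subsec:main} to rewrite the answer as a completed tensor product.

\subsection{The additive formula} \label{subsec:additive}
\begin{prop} \label{prop:additive}
Let $(a_i)$ be a lifted basis.
The map $(p_i) \mapsto \sum_i \rho(p_i)a_i$ extends to an isomorphism of $P$-modules $Q \to \Pi(k)$, where
\[ Q_{s,w} = \prod_{n \ge 0} \Bigl(\bigoplus_{i:\, n_i=n} P_{s+n,w+n}\Bigr)^\wedge_\ell. \]
\end{prop}
\begin{proof}
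For a graded spectrum $Y_\star$ put $Y\{I\}_w = \bigoplus_i \Sigma^{-n_i}Y_{w+n_i}$.
Diagram \eqref{eq:zigzag} and right multiplication by the $a_i$ give
\[ T^\bullet\{I\} \longrightarrow B^\bullet_{\ge 2\star}\{I\} \longleftarrow X^\bullet(k_0)\{I\} \xrightarrow{(a_i)} X^\bullet(k), \]
a diagram of left modules over \eqref{eq:zigzag}.
In weight $w$ all terms are $2w$-connective.
Lemma \ref{lem:comparison} therefore yields a $\Gamma_\star$-linear map $\Phi\colon \Tot(T^\bullet\{I\}) \to \Tot X^\bullet(k)$.

We claim that $\Phi/\ell$ is an equivalence.
No homotopy group in the diagram has $\ell$-torsion, by Lemma \ref{lem:coeff}, Proposition \ref{prop:trunc} and Lemma \ref{lem:key}(1).
So $\pi_*(-/\ell) = \pi_*(-)/\ell$ throughout.
By Lemma \ref{lem:key}(2), the middle arrow remains an isomorphism on $E_2$ modulo $\ell$.
By Lemma \ref{lem:key}(3) and Proposition \ref{prop:orient}, the resulting map between the outer $E_2$-pages is induced in weight $w$ by the map of complexes
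\[ \bigoplus_i \bigoplus_{q \ge w+n_i} C^\bullet_{2q}/\ell \to (\pi_{*,w}M^\bullet)/\ell, \qquad \gamma \mapsto \gamma\,\tau^{q-w-n_i}a_i \ \text{ on the summand } (i,q). \]
This is bijective by Lemma \ref{lem:coeff}, and the claim follows from Lemma \ref{lem:comparison}.

The target of $\Phi$ is $\ell$-complete, so it is the $\ell$-completion of the source.
To compute the source, group the summands according to $n=n_i$.
As $\Sigma^{-n}T^\bullet_{w+n}$ is $(2w+n)$-connective, the sum over $n$ is also a product, and so commutes with $\Tot$.
For fixed $n$, the sum over $i$ commutes with $\Tot$ by \S\ref{subsec:syn}.
Hence
\[ \Tot(T^\bullet\{I\}_w) \simeq \prod_{n \ge 0}\ \bigoplus_{i:\, n_i=n} \Sigma^{-n}\Gamma_{w+n}. \]
Since $\Gamma_{w+n}$ has finitely generated homotopy groups, each homotopy group of each factor has bounded torsion.
So the $\ell$-completion of this product has homotopy groups $Q_{*,w}$.
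\end{proof}

In particular $\rho$ is injective, and it is an isomorphism for $k=\CC$.

\subsection{The Hopf element} \label{subsec:eta}
We chose the lift of $\tau$ arbitrarily, so we have no reason yet to expect $\rho(\eta)=\eta$.

\begin{lem} \label{lem:unit}
There is a unit $u \in \Pi_{0,0}(k_0)$ with $\rho(\eta) = u\eta$.
\end{lem}
\begin{proof}
For odd $\ell$ both elements $\eta$ vanish, so let $\ell=2$ and put $\eta' = \rho(\eta)$.
By (M1) we have $\pi_{1,1}(\1/\eta) = 0 = \pi_{0,1}(\1/\eta)$.
Hence $\pi_{1,1}(\hone/\eta)=0$, and so $\eta' = u\eta$ for some $u$.
Apply Proposition \ref{prop:additive} to a lifted basis for $k_0$ containing $1$.
All $n_i$ are $\le 1$, so $\Pi_{-2,-2}(k_0)=0$, and $u = m+\eta'a$ with $m \in \Z_2$ and $a \in \Pi_{-1,-1}(k_0)$.
In particular $a^2=0$.
If $m$ were even, then $\eta' = \eta'a\eta$ would have square zero, contradicting the injectivity of $\rho$.
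So $m$ is odd and $u$ is a unit.
\end{proof}

Multiplication by $u^{-w}$ in weight $w$ is a ring automorphism $\sigma$ of $\Pi(k)$, and it permutes the lifted bases.
Proposition \ref{prop:additive} therefore holds for $\sigma\rho$ as well.
\emph{We replace $\rho$ by $\sigma\rho$}, so that from now on $\rho(\eta)=\eta$.

The next lemma is a weak form of known vanishing lines, for which see \cite{AM17}.

\begin{lem} \label{lem:finite}
For fixed $s$, $w$ and $m$ we have $P_{s+n,w+n} \subset \eta^mP$ for $n \gg 0$.
\end{lem}
\begin{proof}
It suffices to treat $m=1$.
We work over $\CC$, where $P = \Pi(\CC)$.
The spectra $E_n = \Sigma^{-n,-n}\1/(\ell,\eta)$ for $n \ge 0$, as well as their sum, are connective and killed by $\eta^2$.
By (M2) each of them is the totalization of its $\MGL$-resolution.
By \eqref{eq:degree} the spectrum $\map(S^{0,w},E_n \otimes \MGL^{\otimes r+1})$ is $(2w+n-1)$-connective, so the sum of these spectra over $n$ is also their product.
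Totalizing, we find that
\[ \bigoplus_n \pi_{s,w}E_n \to \prod_n \pi_{s,w}E_n \]
is bijective.
Thus $\pi_{s+n,w+n}(\1/(\ell,\eta)) = 0$ for $n \gg 0$.
For such $n$ the derived $\ell$-complete group $\pi_{s+n,w+n}(\hone/\eta)$ vanishes, and so does its subgroup $(P/\eta)_{s+n,w+n}$.
\end{proof}

\subsection{Main result} \label{subsec:main}
Recall that $K = K^{MW}_*(k) \otimes \Z_\ell$.
For a graded $\Lambda$-module $V$ put $V^\wedge = \lim_m V/J_m$, where $J_m = (\ell^m,\eta^m)$.

\begin{thm} \label{thm:main}
Let $k$ be Tate-orientable.
Then $\rho$ and the canonical map $K \to \Pi(k)$ induce an isomorphism of bigraded rings
\[ (P \otimes_\Lambda K)^\wedge \cong \Pi(k), \]
natural in the extension $k/k_0$.
Here $P \cong \Pi(\CC)$.
Moreover:
\begin{enumerate}
\item $K^\wedge$ is the completion of a free $\Lambda$-module, and $K^M_*(k)^\wedge_\ell$ is the completion of a free $\Z_\ell$-module.
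\item For each of $K^{MW}_*(k)$, $K^M_*(k)$ and $P \otimes_\Lambda K$, the zeroth derived completion agrees with the ordinary completion.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a lifted basis in $K^{MW}_*(k)$, and let $F \to K$ be the corresponding map from a free graded $\Lambda$-module.
We first show that $Q = (P \otimes_\Lambda F)^\wedge$.
In bidegree $(s,w)$, the quotient $(P \otimes_\Lambda F)/J_m$ is
\[ \bigoplus_{n \ge 0}\ \bigoplus_{i:\, n_i=n} (P/J_m)_{s+n,w+n}. \]
By Lemma \ref{lem:finite} only finitely many $n$ contribute, so the outer sum is a product.
For fixed $n$ and $m>s+n$ we have $(P/J_m)_{s+n,w+n} = P_{s+n,w+n}/\ell^m$, because $P_{t,*}=0$ for $t<0$.
The limit over $m$ is therefore $Q_{s,w}$.

By Proposition \ref{prop:additive}, $\Pi(k)$ is thus the completion of $P \otimes_\Lambda F$ at the ideal $(\ell,\eta)$.
As this ideal is finitely generated, $\Pi(k)$ is complete and the composite
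\[ (P \otimes_\Lambda F)/J_m \to (P \otimes_\Lambda K)/J_m \to \Pi(k)/J_m \]
is bijective for every $m$.
The first arrow is surjective, because $F/J_1 = K^M_*(k)/\ell = K/J_1$ and $J_1$ is nilpotent modulo $J_m$.
So both arrows are bijective.
The limit of the second arrows is the required isomorphism.

(1) In bidegrees with $s=w$ the first arrow reads $F/J_m \cong K/J_m$.
Pass to the limit, either directly or after dividing by $\eta$.
This also turns Proposition \ref{prop:additive} into the additive formula of Theorem \ref{thm:intro}.

(2) Write $L$ for the zeroth derived completion at $(\ell,\eta)$.
Then $LV = V^\wedge$ as soon as $LV$ is complete.
By (M1), $LK^{MW}_*(k) = LK$ is the part of $\Pi(k)$ with $s=w$, which we have seen to be complete.
Likewise $LK^M_*(k)$ is the corresponding part of $\pi_{**}M^0$, which is complete because it has no $\ell$-torsion.
Finally, $L$ agrees with ordinary completion on any sum of shifts of one finitely generated module over the noetherian ring $\Lambda$, by the Artin--Rees lemma.
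This applies to $F$, so $LF \cong LK$ by (1), and hence $L(P \otimes_\Lambda K) \cong L(P \otimes_\Lambda F)$.
It also applies to $P \otimes_\Lambda F$ for each value of $s-w$, because $\bigoplus_w P_{w+d,w}$ is finitely generated over $\Lambda$ by \S\ref{subsec:syn} and Lemma \ref{lem:finite}.
\end{proof}

\begin{rmk} \label{rmk:eta}
The introductory statement \cite[Theorem 1.1]{BBX25} displays only the completion at $\ell$.
For odd $\ell$ this is the same thing, since $\eta=0$.
It is also the same if $\ell=2$ and $\cd_2(k)<\infty$.
In that case $\eta K^{MW}_n(k)$, which is the $n$-th power of the fundamental ideal of $W(k)$, vanishes for $n \gg 0$, so in each bidegree $\eta^m(P \otimes_\Lambda K)=0$ for $m \gg 0$.
In general the completion at $\eta$ cannot be dropped.
For $\ell=2$ and $k = \bar\QQ(t_1,t_2,\dots)$ the group $\Pi_{1,1}(k) \cong \prod_n K^M_n(k)/2$ is uncountable, whereas $(P \otimes_\Lambda K)_{1,1} = W(k)$ is countable and killed by $2$.
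\end{rmk}

\end{document}
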